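\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\eu}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\qw}{\textsc{QuickWindow}}
\newcommand{\sam}{\textsc{SampleStream}}
\newcommand{\slope}{\textsc{SlopeProbe}}
\newcommand{\bisect}{\textsc{BisectProbe}}

\begin{document}
\title{Tight Streaming Bounds for Maximization of\\ Monotone Submodular Functions with $n/c$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how well a monotone submodular function on $n$ elements can be maximized under a cardinality constraint $k$ in one pass with about $n/c$ value queries. Kuhnle obtained ratio $1/(4c)-\varepsilon$. We give linear-time algorithms and matching lower bounds, which show three different rates as $c$ grows and $n$ is large compared with $k$ and $c$. The optimal deterministic ratio is $(1+o(1))/c$. The optimal randomized ratio with small memory is $(2+o(1))/\sqrt c$. With more memory it rises to $\Theta(c^{-1/3})$, provided $k\ge c^{1/3}$, and no offline algorithm does better. We determine the transition between the last two rates up to constant factors. Our lower bound also shows that, for every $k$, exceeding the ratio $k/n$ of a random set by a constant takes $\Omega(n)$ queries. This removes the logarithmic losses in bounds of Li et al.\ and of Peng and Rubinstein.
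\end{abstract}

\section{Introduction}
\begin{table}[t]
\caption{Single-pass algorithms for SMCC. The last two rows are randomized and assume $c^7k\le m\le n$; the last also assumes $k\ge c^{1/3}$. The last four rows take $O(n)$ time.}\label{tab}
\centering\small
\begin{tabular}{llll}\toprule
Reference & Ratio & Memory $m$ & Queries\\\midrule
Chakrabarti and Kale \cite{CK} & $1/4$ & $O(k)$ & $2n$\\
Hajiaghayi et al.\ \cite{HMM} & $1/2-\varepsilon$ & $O_\varepsilon(k)$ & $O_\varepsilon(n)$\\
Kuhnle \cite{Kuh} & $1/(4c)-\varepsilon$ & $O(ck\log k\log(1/\varepsilon))$ & $\lceil n/c\rceil+c$\\\midrule
Theorem \ref{thm:det} & $1/(c+\sqrt{2c}+1)$ & $O(c+\sqrt c\,k\log k)$ & $\lceil n/c\rceil+c$\\
Theorem \ref{thm:main}(a) & $(2-o(1))/\sqrt c$ & $c^7k$ & $n/c$\\
Theorem \ref{thm:main}(b) & $\Omega(c^{-1/3})$ & $\max\{c^7k,n/k\}$ & $n/c$\\\bottomrule
\end{tabular}
\end{table}

Let $f:2^{\mathcal U}\to\mathbb R_{\ge0}$, where $|\mathcal U|=n$, and write $f(X\mid Y)=f(X\cup Y)-f(Y)$. The function $f$ is \emph{monotone} if these gains are nonnegative. It is \emph{submodular} if $f(e\mid X)\ge f(e\mid Y)$ whenever $X\subseteq Y$ and $e\notin Y$. In the problem SMCC, we are given a value oracle for such a function and an integer $1\le k\le n$. We seek a set of at most $k$ elements with value close to $\opt=\max_{|S|\le k}f(S)$.

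Evaluations of $f$ are often the main cost, and it is natural to ask what remains possible with fewer evaluations than elements. The algorithm \textsc{QuickStream} of Kuhnle \cite{Kuh} spends one query on each block of $c$ consecutive elements. It obtains ratio $1/(4c)-\varepsilon$ in one pass and linear time, and a variant approaches $(1-1/\eu)/(c+1)$ as $k\to\infty$. In this work, we determine how the best possible ratio depends on $c$.

As in \cite{Kuh}, a query or an arithmetic operation takes unit time, as does a random draw. Infeasible sets may be queried. A single-pass algorithm with \emph{memory} $m$ receives the elements in an arbitrary fixed order and holds at most $m$ of them at any time. It may query and return only sets of elements that it holds. Query bounds apply to every run. A randomized algorithm has \emph{ratio} $\alpha$ if its expected value is at least $\alpha\,\opt$ on every instance. Its decisions are assumed to be Borel functions of its random choices and the oracle's answers.

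\paragraph{Contributions}
\begin{itemize}
\item We give a deterministic algorithm $\qw$ (Section \ref{sec:det}). For every $c$, it improves the ratio and the memory of \cite[Theorem 1]{Kuh} with the same number of queries.
\begin{theorem}\label{thm:det}
Let $c\ge1$ be an integer, let $\lambda>0$ solve $\eu^\lambda=1+\lambda+1/c$, and set
\[\rho_c=\frac{1-\eu^{-\lambda}}{1+c\lambda}=\frac1{c+c\lambda+1}\ge\frac1{c+\sqrt{2c}+1}.\]
For all $n$ and $k$, a deterministic single-pass algorithm has ratio $\rho_c$ with at most $\lceil n/c\rceil+c$ queries, $O(n)$ time and $O(c+\sqrt c\,k\log k)$ memory. If $k\le c$, its ratio is $1/c$. Conversely, every deterministic algorithm with $q$ queries has ratio at most $\max\{k,q+2\}/n$.
\end{theorem}
Here $\rho_c=\max_{x>0}(1-\eu^{-x})/(1+cx)>(1-1/\eu)/(c+1)$. For example, $\rho_1\approx0.3178$ and $\rho_4\approx0.133$.

\item Our main result is a randomized algorithm $\sam$ (Section \ref{sec:rand}) whose ratio is polynomially better in $c$, together with matching lower bounds (Section \ref{sec:lower}). Let $\alpha^*=\alpha^*(n,k,m,c)$ be the supremum of the ratios of randomized single-pass algorithms with memory $m$ and at most $n/c$ queries.
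\begin{theorem}\label{thm:main}
Let $c$ be an integer larger than a suitable absolute constant, and let $c^7k\le m\le n$.
\begin{enumerate}
\item[(a)] We have $\alpha^*\ge(2-O(c^{-1/30}))/\sqrt c$. If $c\to\infty$ and $mk\sqrt c/n\to0$, then
\[\alpha^*=\frac{2+o(1)}{\sqrt c}.\]
\item[(b)] With absolute implied constants,
\[\alpha^*=\Theta\left(\min\left\{\frac1{\sqrt c}+\Big(\frac{mk}{cn}\Big)^{1/3},\ \ \frac1{c^{1/3}},\ \ \sqrt{\frac kc}\right\}\right).\]
\end{enumerate}
The algorithms attaining these ratios run in $O(n)$ time.
\end{theorem}
The case $m=n$ is the offline problem.

\item The offline lower bound needs no assumption on $k$.
\begin{theorem}\label{thm:lower}
Let $1\le k\le n$. If a randomized algorithm with $q\ge1$ queries has ratio $\alpha$ on all nonnegative additive functions, then
\[\sqrt\alpha\le\sqrt{k/n}+O\big((q/n)^{1/6}\big).\]
Hence ratio $\alpha\ge2k/n$ needs $\Omega(\alpha^3n)$ queries, and ratio $k/n+\varepsilon$ needs $\Omega_\varepsilon(n)$ queries.
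\end{theorem}
\end{itemize}
Table \ref{tab} compares our algorithms with earlier ones.

\subsection{Related Work}
\paragraph{Single-Pass Streaming Algorithms}
Ratio $1/2-\varepsilon$ is attainable in one pass \cite{BMKK}, and $1/2$ cannot be exceeded with small memory \cite{FNSZ}. Recently, $1/2-\varepsilon$ was obtained with $O_\varepsilon(1)$ queries per element \cite{HMM}. With exactly one query per element, ratio $1/4$ is known even for matroids \cite{DFLNZ,BDKP}. The constant $\rho_1$ occurs in work on preemptive and matroid-constrained maximization \cite{CHJKT,FLNSZ}, with more queries. Balkanski et al.\ \cite{BDKP} discuss the two known ways to go below $n$ queries, blocking and subsampling. Each loses a factor $c$ when used alone; we combine them in Section \ref{sec:sub}.

$\qw$ takes its blocks, its relative threshold and its use of the newest elements from \cite{Kuh}. $\sam$ keeps elements according to their gains at insertion, as in \cite{CK,BFS}. Its new ingredients are the tests that find elements to insert, one of which adapts bisection from group testing.

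\paragraph{Query Lower Bounds}
Kuhnle \cite{Kuh} and Li et al.\ \cite{LFKK} proved that a constant ratio needs $\Omega(n/k)$ queries. Our streaming lower bound uses a sum of copies of their hard function. For $k=\Theta(n)$, Li et al.\ showed that beating a random set needs $\Omega(n/\log n)$ queries. Peng and Rubinstein \cite{PR} strengthened $\Omega(n/k)$ to $\widetilde\Omega(n)$, even for additive functions. Theorem \ref{thm:lower} hides large weights in noise, as do lower bounds for adaptive sensing \cite{ACD,PW}. Those bounds use Gaussian noise, which would violate monotonicity here, so we prove an analogue for bounded noise.

\paragraph{Conventions}
Resetting $f(\emptyset)$ to zero preserves monotonicity, submodularity and $\opt$, so we assume $f(\emptyset)=0$. We fix an optimal set $O$ with $|O|=k$.

\section{The $\qw_c$ Algorithm}\label{sec:det}
The algorithm cuts the stream into \emph{blocks} of $c$ elements, the last possibly shorter, and makes one query per block. It keeps a sliding window $A$ of accepted blocks; we identify a list of blocks with its union. It also keeps in reserve the best block $R$ rejected since the last acceptance. The reserve is what makes the ratio $\rho_c$ hold for every $k$. Pseudocode for $k>c$ is in Alg.~\ref{alg:det}.

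The last step, $\textsc{Trim}(L,B,r)$, returns $L\cup B$ if $|B|\le r$. Otherwise it arranges the block $B$ on a cycle, queries $L\cup I$ for each of the $|B|$ arcs $I$ of $r$ elements, and returns the best of these sets. Give each element of $B$ its gain with respect to $L$ and the earlier elements of $B$. By submodularity, $f(I\mid L)$ is at least the sum of these gains over $I$. Averaging over the arcs gives, for $0\le r\le c$,
\begin{equation}\label{eq:trim}
f(\textsc{Trim}(L,B,r))\ge(1-r/c)f(L)+(r/c)f(L\cup B).
\end{equation}

\begin{algorithm}[t]
\caption{A deterministic single-pass algorithm with ratio $\rho_c$, for $k>c$.}\label{alg:det}
\begin{algorithmic}[1]
\Procedure{$\qw_c$}{$f,k$}
\State $\gamma\gets c\lambda/k$, \ $\ell\gets\lceil\gamma^{-1}\ln(100k^4)\rceil$, \ $A\gets$ empty list, \ $F\gets0$, \ $G\gets0$
\For{each block $C$}
\State $y\gets f(A\cup C)$
\If{$(1-\gamma)y\ge F$}
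\State append $C$ to $A$ and keep the newest $\ell$ blocks; \ $F\gets y$, \ $G\gets y$
\ElsIf{$y>G$}
\State $G\gets y$, \ $R\gets C$
\EndIf
\EndFor
\If{$G>(1+\gamma)F$} append $R$ to $A$
\EndIf
\State write $k=ac+r$ with $0\le r<c$
\State $L\gets$ the newest $a$ blocks of $A$, \ $B\gets$ the block before them (missing blocks are empty)
\State \Return $\textsc{Trim}(L,B,r)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of the algorithmic part of Theorem \ref{thm:det}]
If $k\le c$, keep only the block $B$ of largest value and return $\textsc{Trim}(\emptyset,B,k)$. Since $\opt\le kf(B)$, Inequality \eqref{eq:trim} gives ratio $1/c$.

Now let $k>c$. The equation for $\lambda$ gives $\lambda<1.15$ and $1/\sqrt c\le\lambda\le\sqrt{2/c}$. Hence $1/k\le\gamma<1$, $\ell\ge a+1$ and $c\ell=O(\sqrt c\,k\log k)$. The resource bounds follow.

Let $U_j$ be the union of the first $j$ accepted blocks, and let $F_j$ be the value of $F$ after the $j$-th acceptance. For $j\le0$, put $U_j=\emptyset$ and $F_j=0$. Suppose that $s$ blocks are accepted, and let $F=F_s$ and $G$ have their final values. Put $\delta=(1-\gamma)^\ell\le1/(100k^4)$. We have $F_{j-1}\le(1-\gamma)F_j$ and $F_j\le f(U_j)\le F_j+f(U_{j-\ell})$. By induction,
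\begin{equation}\label{eq:window}
f(U_{j-\ell})\le2\delta F_j,\qquad f(U_j)\le(1+2\delta)F_j.
\end{equation}
Let $x=\max\{\gamma F,G-F\}$. The acceptance rule gives $\gamma F\le x\le\gamma F/(1-\gamma)$. First, we bound the optimum.

\begin{lemma}\label{lem:opt}
$\opt\le(1+4k\delta)(F+kx)$.
\end{lemma}
\begin{proof}
Suppose that $C$ is rejected with answer $y$ after $j$ acceptances. By \eqref{eq:window},
\[f(C\mid U_s)\le f(C\mid U_j)\le y+f(U_{j-\ell})-F_j\le y-F_j+2\delta F.\]
If $j<s$, then $y-F_j\le\gamma F_j/(1-\gamma)\le\gamma F$. If $j=s$, then $y-F_j\le G-F$. Since $O$ meets at most $k$ rejected blocks, $\opt\le(1+2\delta)F+k(x+2\delta F)$.
\end{proof}

Next, we bound the output. Let $u=(1-\gamma)^a(1-r\gamma/c)$ and $\rho=(1-u)/(1+k\gamma)$.

\begin{lemma}\label{lem:out}
The output has value at least $\rho(F+kx)-2\delta F$.
\end{lemma}
\begin{proof}
By \eqref{eq:window}, $f(U_{s-i})\le(1-\gamma)^iF+2\delta F$ for $i\ge0$. Suppose that $R$ is not appended, so that $x=\gamma F$. The newest $i$ blocks have value at least $F-f(U_{s-i})$. Using this for $i=a,a+1$ in \eqref{eq:trim} gives value at least $(1-u)F-2\delta F$, as required.

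If $R$ is appended, then $f(U_s\cup R)\ge G=F+x$, and the newest $i$ blocks have value at least $F+x-f(U_{s-i+1})$. So the output has value at least $F+x-uF/(1-\gamma)-2\delta F$. It remains to check that
\[F+x-\frac{uF}{1-\gamma}\ge\frac{1-u}{1+k\gamma}(F+kx).\]
Both sides are affine in $x$. At $x=\gamma F$, the inequality follows from $u\le1-\gamma$. At $x=\gamma F/(1-\gamma)$, the left side is $(1-u)F/(1-\gamma)$, while $F+kx\le(1+k\gamma)F/(1-\gamma)$.
\end{proof}

Finally, $(a+r/c)\gamma=\lambda$, so $u\le(1-\gamma)\eu^{\gamma-\lambda}\le(1-\gamma^2/2)\eu^{-\lambda}$. Hence
\[\rho-\rho_c\ge\frac{\gamma^2\eu^{-\lambda}}{2(1+k\gamma)}\ge\frac1{16k^3}\ge6k\delta.\]
By Lemmas \ref{lem:opt} and \ref{lem:out}, the ratio is at least $(\rho-2\delta)/(1+4k\delta)\ge\rho-6k\delta\ge\rho_c$.
\end{proof}

\subsection{Lower Bound for Deterministic Algorithms}
\begin{proof}[Proof of the converse in Theorem \ref{thm:det}]
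Run the algorithm on $f(X)=|X|$. Consider the weight vectors $w\ge0$ that satisfy $w(X)=|X|$ whenever $X$ is a query, the output or $\mathcal U$. They form a nonempty polytope defined by at most $q+2$ equations, so a vertex $w$ has at most $q+2$ nonzero entries. These sum to $n$. The additive function $w$ therefore has $\opt\ge n\min\{1,k/(q+2)\}$. On this function, the algorithm repeats its run and returns a set of value at most $k$.
\end{proof}

\subsection{Subsampling}\label{sec:sub}
A simple use of randomness already passes this barrier, for all $n$ and $k$. Let $b=\lceil\sqrt c\rceil$. Choose a uniform residue modulo $b$, and run $\qw_b$ on the stream positions with that residue. This takes at most $\lceil n/c\rceil+b$ queries. By subadditivity, the surviving part of $O$ has expected value at least $\opt/b$. So the ratio is at least $\rho_b/b=(1-o(1))/\sqrt c$. The next section gains the remaining factor $2$ with small memory, and a factor of order up to $c^{1/6}$ with more memory.

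\section{The $\sam_c$ Algorithm}\label{sec:rand}
In this section, $c$ exceeds a sufficiently large absolute constant. The algorithm (Alg.~\ref{alg:rand}) has a parameter $\eta\in[c^{-1/30},1]$ and integer parameters $T\ge c^4k$ and $1\le d\le c^2$. It cuts the stream into \emph{batches} of $M=c^2T$ elements. The last batch is padded with dummy elements of gain zero, which are left out of queries. A \emph{draw} is a uniform element of the current batch, independent of all other draws.

Each batch is processed in $T$ \emph{rounds}. A round starts with a set $S$ and a threshold $\tau$, and we write $g(X)=f(X\mid S)$. An element $e$ is \emph{heavy} if $g(e)>\tau$, and \emph{light} otherwise. The round tries to find one heavy element. For this it uses a \emph{probe}, a procedure that makes at most $d-1$ draws and returns either a drawn heavy element or nothing. Sections \ref{sec:slope} and \ref{sec:bisect} give two probes.

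\begin{algorithm}[t]
\caption{A randomized single-pass algorithm, parameterized by a probe.}\label{alg:rand}
\begin{algorithmic}[1]
\Procedure{$\sam_c$}{$f,k,\eta,T,d$}
\State $S\gets\emptyset$, \ $\mu\gets0$
\For{each batch}
\State $N_0\gets$ the set formed by $dT$ draws; \ $\sigma\gets f(N_0)/(cdT)$
\For{$T$ rounds}
\State $\tau\gets(1+\eta)\mu+\sigma$
\State make one draw; if it is light, run the probe
\If{a heavy element $e$ was found} $w(e)\gets f(e\mid S)$, \ $S\gets S+e$
\EndIf
\If{$|S|=2k$}
\State \emph{prune} $S$ to its $k$ elements of largest weight $w$; \ $\mu\gets\min_{e\in S}w(e)$
\EndIf
\EndFor
\EndFor
\State \Return the $\min\{k,|S|\}$ elements of $S$ of largest weight
\EndProcedure
\end{algorithmic}
\end{algorithm}

The positions of the $2dT$ draws are chosen and radix-sorted before the batch arrives, and only the elements in these positions are stored. So the memory is at most $2dT+2k+1$. Both probes take $O(c^2)$ time, and a prune takes $O(k)$ time by linear-time selection. Hence the total time is $O(n)$ if $M\le n$. Apart from the probe, a round makes at most three queries.

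Let $U$ be the set of elements ever inserted, $W$ the total weight of all insertions, and $V$ the weight of the output. In the analysis, $\mu$ denotes its final value unless stated otherwise. Put $\bar\tau=(1+\eta)\mu+2\opt/(ck)$.

\begin{lemma}\label{lem:weights}
At all times, $w(X)\le f(X)$ for $X\subseteq S$; in particular, the output has value at least $V$. Every pruned weight is at most $\mu$, every threshold is at most $\bar\tau$, and
\[k\mu\le V,\qquad f(U)\le W\le4V/\eta.\]
\end{lemma}
\begin{proof}
The weight of $e\in X$ is its gain with respect to a set that contains the older members of $X$ and consists of previously inserted elements. Submodularity gives $w(X)\le f(X)$ and $f(U)\le W$.

The last $k$ insertions before a prune have weight above $1+\eta$ times the current $\mu$. So each prune multiplies $\mu$ by at least $1+\eta$. It removes $k$ weights, each at most the new $\mu$. Clearly $k\mu\le V$, and so $W\le2V+k\mu(1+1/\eta)\le4V/\eta$. Finally, $f(N_0)\le\lceil dT/k\rceil\opt$ gives $\sigma\le2\opt/(ck)$.
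\end{proof}

Call a round \emph{crowded} if more than a $c^{-3}$ fraction of its batch is heavy, and \emph{sparse} otherwise. The next lemma lets us design the probes for sparse rounds only.

\begin{lemma}\label{lem:crowded}
In every batch, the expected fraction of crowded rounds is at most $c^{-1/2}$.
\end{lemma}
\begin{proof}
The first draw of a crowded round is heavy with probability above $c^{-3}$. So it suffices to show that the batch has $O(k\eta^{-1}\log(T/k))$ insertions in expectation. Since $T/k\ge c^4$, the expected fraction is then $O(\log c/(\eta c))\le c^{-1/2}$.

Call $e$ an \emph{outlier} if $f(e\mid N_0)>f(N_0)/k$. Consider $dT+1$ draws, with union $X$. One of them is an outlier relative to the others exactly when its gain to the others exceeds $f(X)/(k+1)$. These gains sum to at most $f(X)$, so at most $k$ draws qualify. By symmetry, a fresh draw is an outlier with probability at most $k/(dT+1)$. Hence the rounds of the batch draw at most $k$ outliers in expectation.

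A \emph{period} consists of the $k$ insertions between two consecutive prunes in the batch. All but at most $3k$ insertions belong to periods. The threshold is constant during a period, is at least $\sigma$, and grows by a factor at least $1+\eta$ from one period to the next. So only $O(\eta^{-1}\log(T/k))$ periods have $\tau<4f(N_0)/k$.

In any other period, suppose that $j\ge1$ inserted elements are not outliers. By Lemma \ref{lem:weights},
\[j\tau<f(N_0)+jf(N_0)/k\le k\tau/2.\]
Thus such a period inserts more than $k/2$ outliers, and the expected number of these periods is at most $2$.
\end{proof}

We fix notation for a sparse round, conditioned on the past. Let $L_b$ be the set formed by $b$ independent uniform \emph{light} elements of the batch. For an element $e$ of the batch, let $p$ be the probability that the round inserts $e$, and put
\[\theta=g(e),\qquad\phi(b)=\E g(L_b),\qquad\psi(b)=\E g(L_b+e).\]
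By submodularity, $\phi$ and $\psi$ are concave with increments in $[0,\tau]$. Their difference $\psi(b)-\phi(b)=\E g(e\mid L_b)$ is nonnegative and nonincreasing in $b$.

Replacing one light element by another changes $g$ by at most $\tau$. We may therefore use McDiarmid's inequality \cite{McD}: if $Z$ is a function of $b$ independent variables, each of which affects it by at most $\tau$, then for $x>0$,
\begin{equation}\label{eq:mcd}
\Pr[Z-\E Z>x\tau]\le\exp(-2x^2/b),
\end{equation}
and likewise for $-Z$.

Finally, order $O$, let $O_{<o}$ be the set of predecessors of $o$, and put $x_o=f(o\mid O_{<o})$. Then $\sum_{o\in O}x_o=\opt$.

\subsection{Ratio $(2-o(1))/\sqrt c$: The \slope{} Procedure}\label{sec:slope}
A larger random block tests more elements with one query, but its light elements may mask a heavy one. By concavity, they can do so only after $\phi$ has bent by an amount commensurate with the gain of the heavy element. So \slope{} chooses each block size with probability proportional to the drop in the slope of $\phi$ at that size.

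Let $\eta=c^{-1/30}$, $h=\lceil\eta\sqrt c\rceil$, $J=\lceil2/\eta^2\rceil$ and $\Delta=c^{1/3}\tau$. The probe has two steps.
\begin{enumerate}
\item For $j=1,\dots,J+1$, let $y_j$ be the value of $g$ on a block of $jh$ draws.
\item Perform up to $\lfloor(1-\eta)c\rfloor$ independent \emph{trials}. A trial first chooses a \emph{level} $j$. With probability $\eta$, it takes $j=J$. Otherwise it picks $u$ uniformly in $[0,h\tau]$ and takes the least $j\in\{0,\dots,J-1\}$ with $y_{j+2}-y_{j+1}<u$, or $j=J$ if there is none.

If $j\ge1$, the trial queries a block $B$ of $jh$ draws. If $g(B)>y_j+2\Delta$, the probe queries every element of $B$, returns a heavy one if there is one, and stops.
\end{enumerate}
Since $Jh=O(\sqrt c/\eta)$, the probe makes at most $(1-\eta/2)c$ queries and fewer than $c^2$ draws.

\begin{theorem}\label{thm:slope}
Let $n\ge c^7k$. With \slope{}, $\eta=c^{-1/30}$, $T=c^4k$ and $d=c^2$, the algorithm $\sam_c$ has ratio $(2-O(\eta))/\sqrt c$, makes at most $n/c$ queries, and uses memory at most $c^7k$.
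\end{theorem}
\begin{proof}
A batch costs at most $(1-\eta/3)M/c$ queries, and $M=c^6k\le n/c$. This gives the query bound, and the memory bound is immediate. For the ratio, we first analyze one round.

\begin{lemma}\label{lem:slope}
There is $\alpha=(2-O(\eta))/\sqrt c$, depending only on $c$, such that $Tp\theta\ge\alpha\theta-\tau$ for every sparse round and every element $e$ of its batch.
\end{lemma}
\begin{proof}
If $e$ is light, the right side is nonpositive. So let $e$ be heavy. Write $\phi_j=\phi(jh)$ and $\psi_j=\psi(jh)$. Say that level $j\ge1$ \emph{exposes} $e$ if $\psi_j>\phi_j+4\Delta$.

By \eqref{eq:mcd}, for $b\le(J+1)h$, each of $g(L_b)$ and $g(L_b+e)$ is within $\Delta/2$ of its mean, except with probability $c^{-3}$. So with probability $1-O(1/c)$, the first draw of the round is light and $|y_j-\phi_j|\le\Delta$ for all $j$. Fix such an outcome. Let $\ell$ be the expectation of $jh\cdot\one[j\text{ exposes }e]$ over the level $j$ of a trial.

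A trial stops the probe with probability at most $(Jh+1)c^{-3}\le c^{-2}$. Hence each trial is reached with probability at least $1-1/c$. At level $j$, the block consists of $e$ and $jh-1$ light draws with probability at least $(1-1/c)jh/M$. Given this, with probability at least $1-c^{-3}$,
\[g(B)\ge\psi_j-\tau-\Delta/2\ge\psi_j-\Delta.\]
If $j$ exposes $e$, this exceeds $y_j+2\Delta$, and $e$ is returned. Summing over the trials and using $M=c^2T$, we get
\[Tp\ge(1-O(\eta))\,\ell/c.\]
It therefore suffices to show that
\begin{equation}\label{eq:ell}
\ell\ge(2-O(\eta))\sqrt c-c\tau/\theta.
\end{equation}

If $J$ exposes $e$, then $\ell\ge\eta Jh\ge2\sqrt c$. This covers the case $\tau=0$. Otherwise, let $l\ge1$ be the least level that does not expose $e$, and put $\delta_j=\phi_{j+1}-\phi_j$. Concavity of $\psi$, together with $\psi_{l+1}\ge\phi_{l+1}$, gives
\begin{equation}\label{eq:bend}
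\theta=\psi_0\le(l+1)\psi_l-l\psi_{l+1}\le\phi_l-l\delta_l+4(l+1)\Delta.
\end{equation}
The numbers $\delta_j$ are nonincreasing and lie in $[0,h\tau]$. So for $1\le j<l$, every $u\in(\delta_{j+1}+2\Delta,\delta_j-2\Delta]$ leads to level $j$, which exposes $e$. Therefore
\begin{align*}
\frac{\tau\ell}{1-\eta}&\ge\sum_{j=1}^{l-1}j(\delta_j-\delta_{j+1}-4\Delta)\\
&\ge\phi_l-\phi_1-(l-1)\delta_l-2J^2\Delta\\
&\ge\theta-h\tau-O(J^2\Delta),
\end{align*}
where the last step uses \eqref{eq:bend}. Both $h$ and $J^2c^{1/3}$ are $O(\eta\sqrt c)$. Now \eqref{eq:ell} follows from $\theta/\tau+c\tau/\theta\ge2\sqrt c$.
\end{proof}

Next, we add the value of the optimal elements that are found to that of the other stored elements. For $o\in O$, let $Y_o$ be the weight of the first insertion of $o$ if $o\in U$, and let $Y_o=\mu$ otherwise. An element with $Y_o>\mu$ is never pruned. Moreover, if $\mu>0$, the final set $S$ has at least $k$ elements of weight at least $\mu$. Hence $V\ge\sum_oY_o$.

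Let $z_o=f(o\mid U\cup O_{<o})$. Then $z_o\le x_o$, and $z_o=0$ if $o\in U$. Also $\sum_oz_o=f(O\mid U)\ge\opt-W$. Let $\beta$ be the fraction of crowded rounds in the batch of $o$. Let $p_t$ and $\theta_t$ be the values of $p$ and $\theta$ for $o$ in round $t$ of that batch, so that $\theta_t\ge z_o$. By Lemma \ref{lem:slope},
\begin{align*}
\E\big[Y_o\one[o\in U]\big]&=\sum_t\E\big[\one[o\text{ is not inserted before round }t]\,p_t\theta_t\big]\\
&\ge\E\Big[\one[o\notin U]\sum_tp_t\theta_t\Big]\\
&\ge\E\big[\one[o\notin U]\,(\alpha z_o-\alpha\beta x_o-\bar\tau)\big].
\end{align*}
Adding $\E[\mu\one[o\notin U]]$ and applying Lemma \ref{lem:crowded} gives
\[\E Y_o\ge\alpha\E z_o-\alpha c^{-1/2}x_o-\E[\bar\tau-\mu].\]
Sum over $o$. By Lemma \ref{lem:weights}, $W\le4V/\eta$ and $k(\bar\tau-\mu)\le\eta V+2\opt/c$. Thus
\[(1+\eta+4\alpha/\eta)\,\E V\ge\big(\alpha(1-c^{-1/2})-2/c\big)\opt,\]
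which proves the theorem.
\end{proof}

\subsection{Ratio $\Omega(c^{-1/3})$: The \bisect{} Procedure}\label{sec:bisect}
A block of $b$ light draws may have value $b\tau$, but its value fluctuates by only about $\sqrt b\,\tau$. Comparing two random blocks can therefore reveal a gain far below $b\tau$. Let $b$ be a power of two with $2\le b\le c^{2/3}$, and put $\Lambda=\sqrt b\,\tau$.

A \emph{descent} on a list of $b$ draws queries its two halves. If their values differ by more than $\Lambda$, it continues in the better half; otherwise it stops. \bisect{} draws $\lfloor c/20\rfloor$ lists and descends on them in turn. It starts a new descent only if it has made fewer than $c/2$ queries. As soon as a descent reaches a single heavy element, the probe returns it. The probe makes at most $c/2+2\log_2c$ queries and fewer than $cb$ draws.

\begin{theorem}\label{thm:bisect}
Let $c^7k\le m\le n$, and suppose that
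\[\alpha_0=\min\big\{(mk/(cn))^{1/3},\ c^{-1/3},\ (k/c)^{1/2}\big\}\ge c^{-1/2}.\]
With \bisect{} and suitable parameters, $\sam_c$ has ratio $\Omega(\alpha_0)$, makes at most $n/c$ queries, and uses memory at most $m$.
\end{theorem}
\begin{proof}
Let $b$ be the largest power of two not exceeding $c\alpha_0$, so that $\sqrt c/2\le b\le c^{2/3}$. Take
\[\eta=1,\qquad d=cb,\qquad T=\big\lfloor\min\{m/(5cb),\ n/(2c^2)\}\big\rfloor\ge c^4k.\]
The memory is at most $m$. A batch costs at most $2M/(3c)$ queries and $M\le n/2$, which gives the query bound. Again we begin with one round.

\begin{lemma}\label{lem:bisect}
For every sparse round and every element $e$ of its batch,
\[\frac{50c}{b}\,Tp\theta\ge\E g(e\mid L_b)-3\Lambda.\]
\end{lemma}
\begin{proof}
We may assume that $\psi(b)-\phi(b)>3\Lambda$. Since $\theta\ge\psi(b)-\phi(b)$, the element $e$ is heavy, and it suffices to prove $p\ge cb/(50M)$.

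Consider a list of light draws. It has $2^i$ sublists at depth $i$, each of length $b/2^i$. By \eqref{eq:mcd}, the halves of one of them differ by more than $\Lambda$ with probability at most $2\exp(-2^{i+1})$. So the expected number of queries in its descent is at most
\[2\Big(1+\sum_{i\ge0}2^{i+1}\exp(-2^{i+1})\Big)<3.\]

Now consider a list with $e$ in a fixed position and light draws elsewhere. In the sublist at depth $i$ that contains $e$, each half has length $s=b/2^{i+1}$. The mean advantage of the half containing $e$ is
\[\psi(s-1)-\phi(s)\ge\psi(b)-\phi(b)-\tau>2\Lambda.\]
By \eqref{eq:mcd}, the descent fails to reach $e$ with probability at most $\sum_{i\ge0}\exp(-2^{i+1})<0.16$.

For each of the $\lfloor c/20\rfloor b$ positions, consider the event that it holds $e$ and all other draws of the round are light. These events are disjoint, and each has probability at least $(1-1/c)/M$. Given one of them, the earlier descents use at least $c/2$ queries with probability at most $0.3$, by Markov's inequality. Hence
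\[p\ge0.54\,(1-1/c)\lfloor c/20\rfloor b/M\ge cb/(50M).\qedhere\]
\end{proof}

Next, we show that light blocks cannot mask much of $O$ when there are few batches. Let $D=\lceil n/M\rceil$ be the number of batches, and fix $t\le T$. For the analysis only, after the run, sample one set $L_b$ for each batch whose $t$-th round was sparse, using the light elements of that round. Let $Z$ be the union of these sets and $U$. Then $f(Z)\le W+Db\bar\tau$, so
\[\sum_{o\in O}f(o\mid Z\cup O_{<o})\ge\opt-W-Db\bar\tau.\]
If round $t$ in the batch of $o$ was crowded, the term for $o$ is at most $x_o$. If it was sparse, the expectation of this term given the run is at most the quantity $\E g(o\mid L_b)$ of that round.

Apply Lemma \ref{lem:bisect}, take expectations, and average over $t$. The sum of $\E[p\theta]$ over all $o\in O$ and all rounds of their batches is at most $\E W$. With Lemma \ref{lem:crowded}, we obtain
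\[\Big(\frac{50c}b+1\Big)\E W+\Big(\frac{Db}k+3\sqrt b\Big)\E[k\bar\tau]\ge(1-c^{-1/2})\opt.\]
We have $D=O(1+nb/(cm))$. The choice of $b$ gives $b^2\le ck$, $b^3\le c^2mk/n$ and $b^3\le c^2$. Hence $Db/k+3\sqrt b=O(c/b)$. By Lemma \ref{lem:weights}, $W\le4V$ and $k\bar\tau\le2V+2\opt/c$. Therefore
\[O(c/b)\,\E V\ge\big(1-c^{-1/2}-O(1/b)\big)\opt,\]
and $\E V=\Omega(\alpha_0)\opt$.
\end{proof}

\section{Lower Bounds for Randomized Algorithms}\label{sec:lower}
\subsection{Lower Bound on Queries and Memory}
The ratio of \bisect{} improves when its blocks mix distant parts of the stream, and this costs memory. The next theorem shows that the cost is necessary.

\begin{theorem}\label{thm:stream}
Suppose that a single-pass algorithm with memory $m$ and $q\le n/c$ queries has ratio $\alpha$. Then, for all integers $t\ge1$ and $1\le D\le n$,
\begin{align}
\Big(1-\frac k{2D}\Big)\alpha&\le\frac1t+\frac tc+\sqrt{\frac{2tmD}{cn}}+\frac kn,\label{eq:stream}\\
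\alpha&\le\frac kt+\frac tc+\frac kn.\label{eq:single}
\end{align}
\end{theorem}
\begin{proof}
Fix the order of the stream, and cut it into $D$ consecutive segments $N_1,\dots,N_D$ whose sizes differ by at most one. Let $H$ be a uniformly random $k$-subset of $\mathcal U$. The function
\[f(X)=\sum_{i=1}^D\min\big\{t,\ |X\cap N_i|+t|X\cap N_i\cap H|\big\}\]
is monotone and submodular. Two random distinct elements share a segment with probability at most $1/D$. Hence $\E\,\opt\ge\E f(H)\ge tk(1-k/(2D))$.

Fix the random choices of the algorithm. A query $X$ \emph{inspects} $e\in X\cap N_i$ if $|X\cap N_i|<t$. The answer depends on $H$ only through the inspected elements. If $e\in N_i$ is first inspected when the latest arrival lies in $N_{i+a}$, call $a$ its \emph{age}. Such an element was held across $a$ segment boundaries, so all ages sum to at most $mD$.

Suppose that the $j$-th query inspects $x_j$ new elements. At most $t$ of them have any given age, so the $l$-th smallest age is at least $(l-t)/t$. Their ages thus sum to at least $(x_j-t)_+^2/(2t)$. By Cauchy--Schwarz,
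\[\sum_jx_j\le tq+\sqrt{2tqmD}.\]

List the elements in order of first inspection, followed by the uninspected elements of the output $S$. The list has length at most $I=tq+\sqrt{2tqmD}+k$. Extend it in a fixed way to length $\min\{n,\lfloor I\rfloor\}$. Each entry is determined by which earlier entries lie in $H$, so each lies in $H$ with probability $k/n$. Therefore
\[\E f(S)\le k+t\,\E|S\cap H|\le k+tkI/n,\]
which gives \eqref{eq:stream}.

For \eqref{eq:single}, take one segment and $|H|=1$, as in \cite{Kuh,LFKK}. Then $\opt=t$, each query inspects fewer than $t$ elements, and $\E f(S)\le k+t(tq+k)/n$.
\end{proof}

\subsection{Lower Bound with Unlimited Memory}
We now prove Theorem \ref{thm:lower}. Let $X\in(-1,1)^n$ have independent coordinates with density $\pi(x)=\pi(0)(1-x^2)_+^4$. Let $e_1,\dots,e_n$ be the standard basis vectors. The following lemma says that $q$ adaptive linear measurements can detect a shift by $t$ in only $O(t^2q)$ coordinates.

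\begin{lemma}\label{lem:shift}
Let $\mathcal R$ be a finite Borel partition of $\mathbb R^n$. Suppose that each $R\in\mathcal R$ is invariant under translation by a linear subspace $K_R$ of codimension at most $q$. For $t\in\mathbb R$, put
\[\mathcal H_i(t)=\sum_{R\in\mathcal R}\Big(\sqrt{\Pr[X+te_i\in R]}-\sqrt{\Pr[X\in R]}\Big)^2.\]
Then $\sum_i\mathcal H_i(t)\le Ct^2q$ for an absolute constant $C$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the density of $X$; it is $C^2$ with compact support. Let $P_R$ be the orthogonal projection onto $K_R^\perp$, and let $P$ be the random matrix equal to $P_R$ when $X\in R$. Define
\[\xi_j=\frac1{1-X_j}-\frac1{1+X_j},\qquad h(x)=\frac1{(1-x)^2}+\frac1{(1+x)^2},\qquad Z=\E\sum_jP_{jj}h(X_j).\]
Since $h\pi$ is bounded, $Z$ is finite.

First, we integrate by parts. At the point $X$, we have $\nabla\Pi=-4\xi\,\Pi$ and $\nabla^2\Pi=(16\xi\xi^{\mathsf T}-4\operatorname{diag}h(X_j))\,\Pi$. For $u\in K_R$, the set $R$ is a union of lines in direction $u$, so $\int_R\partial_u\Pi=\int_R\partial_u^2\Pi=0$. Hence
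\[\int_RP_R\nabla\Pi=\int_R\nabla\Pi,\qquad\int_R\operatorname{tr}(P_R\nabla^2\Pi)=\int_R\operatorname{tr}\nabla^2\Pi.\]
The right sides sum to zero over $R$. This gives
\begin{equation}\label{eq:parts}
\E[P\xi]=0,\qquad\E\|P\xi\|^2=Z/4.
\end{equation}

Next, we bound the sum in terms of $Z$. By invariance, $\Pr[X+te_i\in R]=\int_R\Pi(x-tP_Re_i)\,dx$. Let $v=tPe_i$. Cauchy--Schwarz on each $R$ gives $\mathcal H_i(t)\le2-2\E\Gamma$, where
\[\Gamma=\sqrt{\frac{\Pi(X-v)}{\Pi(X)}}=\prod_j\Big(1+\frac{v_j}{1-X_j}\Big)_+^2\Big(1-\frac{v_j}{1+X_j}\Big)_+^2.\]
The $2n$ numbers $v_j/(1-X_j)$ and $-v_j/(1+X_j)$ have sum $L_i=t(P\xi)_i$. Their squares have sum $Q_i=t^2\sum_jP_{ji}^2h(X_j)$. We claim that
\[\Gamma\ge1+2L_i-L_i^2-8Q_i.\]
If $Q_i>1/4$, the right side is negative. Otherwise all $2n$ numbers lie in $[-1/2,1/2]$, where $\ln(1+z)\ge z-z^2$. Then $\Gamma\ge\exp(2L_i-2Q_i)\ge1+2L_i-2Q_i$, and the claim follows. By \eqref{eq:parts} and $\sum_iP_{ji}^2=P_{jj}$,
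\begin{equation}\label{eq:hell}
\sum_i\mathcal H_i(t)\le\sum_i\E[2L_i^2+16Q_i]\le17t^2Z.
\end{equation}

It remains to show that $Z=O(q)$. The danger is that $P$ favors coordinates near $\pm1$, where $h$ is large. We rule this out by applying \eqref{eq:hell} with $t=\pm1$. For $|x|<1$,
\begin{equation}\label{eq:dom}
h(x)\pi(x)\le2\cdot10^4\,\pi(x)+\frac{\pi(x-1)+\pi(x+1)}{200}.
\end{equation}
Indeed, with $s=1-|x|$ we have $h(x)\le2/s^2$, which settles the case $s\ge0.01$. If $s<0.01$, then $h(x)\pi(x)\le32s^2\pi(0)\le0.0032\,\pi(0)$, while one of $\pi(x\pm1)$ is at least $0.99\,\pi(0)$.

Since $y\le2x+2(\sqrt y-\sqrt x)^2$ for $x,y\ge0$, and $0\le(P_R)_{jj}\le1$,
\[\sum_R(P_R)_{jj}\Pr[X\pm e_j\in R]\le2\E P_{jj}+2\mathcal H_j(\pm1).\]
Apply \eqref{eq:dom} in coordinate $j$ to the $j$-th term of $Z$. Using $\operatorname{tr}P\le q$ and \eqref{eq:hell}, we get
\[Z\le2\cdot10^4q+\frac{4q+68Z}{200}.\]
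Thus $Z\le4\cdot10^4q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $t>0$. For $H\subseteq\mathcal U$, consider the additive function with weights $1+X_i+t\one[i\in H]$. Let $S(H)$ be the output of the algorithm on it. The optimum is at least $t|H|$ if $|H|\le k$, and the output has value at most $2k+t|S(H)\cap H|$. Hence, for $|H|\le k$,
\begin{equation}\label{eq:hit}
\E|S(H)\cap H|\ge\alpha|H|-2k/t.
\end{equation}
Let $G$ be a uniformly random $(k-1)$-subset, and put
\[A=\E\sum_{i\notin G}\one[i\in S(G+i)],\qquad B=\E\sum_{i\notin G}\one[i\in S(G)].\]
If $i$ is uniform outside $G$, then $G+i$ is a uniform $k$-subset and $i$ is uniform within it. So \eqref{eq:hit} gives
\[A\ge(n-k+1)(\alpha-2/t),\qquad B\le k-\alpha(k-1)+2k/t.\]

Now fix $G$ and the random choices of the algorithm. Extend the algorithm to all real weight vectors by letting it stop with output $\emptyset$ whenever the answers fit no nonnegative weights. Partition the vectors $x\in\mathbb R^n$ according to the queries and the output produced on the weights $1+x_i+t\one[i\in G]$. Adding to $x$ a vector orthogonal to the indicator vectors of all these queries leaves the run unchanged. So Lemma \ref{lem:shift} applies, and replacing $G$ by $G+i$ is the shift by $te_i$.

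Use the Euclidean triangle inequality over the pairs $(i,R)$ for which $i\notin G$ and $i$ belongs to the output on $R$. Averaging over $G$ and the random choices gives $\sqrt A\le\sqrt B+t\sqrt{Cq}$. Since $B\le k$,
\[\alpha n-k-\frac{2(n+1)}t\le A-B\le2t\sqrt{Ckq}+Ct^2q.\]
Thus $\alpha\le(\sqrt{k/n}+t\sqrt{Cq/n})^2+4/t$. Take $t=(n/q)^{1/3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Theorem \ref{thm:slope} gives the first assertion of (a). For the second, let $\zeta=mk\sqrt c/n\to0$. Apply \eqref{eq:stream} with $t=\lceil\sqrt c\rceil$ and $D=\lceil k/\sqrt\zeta\rceil\le n$. This gives
\[\alpha^*\le\frac{2+O(\zeta^{1/4}+c^{-1/2})}{\sqrt c}.\]

For (b), Theorems \ref{thm:slope} and \ref{thm:bisect} give $\alpha^*=\Omega(\max\{c^{-1/2},\alpha_0\})$. This has the claimed order, because $c^{-1/3}$ and $\sqrt{k/c}$ are both at least $c^{-1/2}$.

In the other direction, $k/n\le c^{-7}$ is negligible. Theorem \ref{thm:lower} gives $\alpha^*=O(c^{-1/3})$. Inequality \eqref{eq:single} with $t=\lceil\sqrt{ck}\rceil$ gives $\alpha^*=O(\sqrt{k/c})$. The remaining bound, $\alpha^*=O(c^{-1/2}+(mk/(cn))^{1/3})$, is trivial if $mk>cn$. Otherwise it follows from \eqref{eq:stream} with $D=k$ and $t=\lceil\min\{\sqrt c,(cn/(mk))^{1/3}\}\rceil$. \qed

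\section{Conclusions}
With $n/c$ queries, deterministic algorithms lose a factor of about $c$, and randomized single-pass algorithms with small memory lose about $\sqrt c/2$. With enough memory, the loss is of order $c^{1/3}$ for $k\ge c^{1/3}$. Each rate is attained in one pass and linear time.

Our leading constants are sharp only as $c\to\infty$; in particular, the best ratio with one query per element remains open. We have not optimized the exponent $7$ in Theorem \ref{thm:main}. Outside its range, Theorems \ref{thm:det}, \ref{thm:lower} and \ref{thm:stream} and Section \ref{sec:sub} still apply, but the randomized bounds need not match. Finally, the randomized ratios hold in expectation. For fixed $k$ this is unavoidable, since the lower bound of \cite{Kuh} limits a ratio obtained with constant probability to $O(k/c)$.

\end{document}
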